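\documentclass{amsart}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\Da}{D^b_{\mathrm{adm}}}
\newcommand{\Cc}{C_c^\infty}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
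\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\St}{St}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\title[Cohomological duality in natural characteristic]{Cohomological duality for admissible representations in natural characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected reductive group over a finite extension of $\Q_p$, and let $k$ be a field of characteristic $p$. We prove that Bernstein's cohomological duality $\RHom_G(-,\Cc(G))$ is an involution on bounded complexes of smooth $k[G]$-modules with admissible cohomology. No finite presentation is assumed, so all admissible supersingular representations are covered. We identify this duality with the derived smooth dual of an Aubert complex built from derived ordinary parts. This is the mod $p$ counterpart of the duality theorem of Bernstein, Schneider--Stuhler and Bezrukavnikov. We deduce a Serre duality between admissible and compact objects, and sharp bounds for the projective dimension of an admissible representation.
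\end{abstract}

\maketitle

\section{Introduction}

A finitely generated smooth complex representation $W$ of a $p$-adic reductive group $G$ has a finite resolution by finitely generated projectives. Consequently the functor $\RHom_G(-,\Cc(G))$, known as cohomological duality, is an involution. A central theorem of the subject says that for admissible $W$ it is computed, up to a shift, by the Deligne--Lusztig complex of the contragredient. See \cite{Ber92}, \cite{SSt97}, \cite{Bez04}, and \cite[Thm.~1.1]{BBK18}. This theorem accounts for the Aubert--Zelevinsky involution \cite{Aub95} and for Serre duality between $\Ext$-groups.

Over a field $k$ of characteristic $p$ the starting point of this theory is missing. Schneider--Sorensen \cite{SS24} and Ophir--Sorensen \cite{OS24} have shown that the category $\Mod_k(G)$ of smooth representations has no nonzero projective objects. A partial substitute is given by the compact objects of the derived category $D(G)$, on which cohomological duality is still an involution; see Heyer--Mann \cite{HM24}. A duality of this kind is also part of the categorical $p$-adic Langlands conjectures of \cite{EGH22}. However, the representations of most interest are often not compact. For $\FF\neq \Q_p$, the irreducible admissible supersingular representations of $\mathrm{GL}_2(\FF)$ are not even finitely presented \cite{Schr15}, \cite{Wu21}.

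The goal of this paper is to show that the duality theorem nevertheless holds for \emph{all} admissible representations.

Let $\FF/\Q_p$ be a finite extension and let $G=\mathbf{G}(\FF)$ with $\mathbf{G}$ connected reductive. Write $d$ for the dimension of $G$ over $\Q_p$, $r$ for its semisimple $\FF$-rank, and $z$ for the $\FF$-rank of its center. Let $\Da(G)\subset D(G)$ consist of the bounded complexes with admissible cohomology. The cohomological dual $\bD W$ and the derived smooth dual $\bS W$ of Kohlhaase \cite{Koh17} are characterized by
\begin{equation}\label{defD}
\Hom_G(X,\bD W)=\Hom_{G\times G}(W\boxtimes X,\Cc(G)),\qquad \Hom_G(X,\bS W)=\Hom_G(W\otimes X,k),
\end{equation}
where all morphisms are taken in derived categories. For a standard parabolic subgroup $P=MN$ with opposite $\bar P$, let $i_{\bar P}$ be parabolic induction and let $R_P$ be its derived right adjoint. On admissible representations $R_P$ computes Emerton's higher ordinary parts \cite{Eme10}, by \cite{HMS25}. We define the \emph{Aubert complex} as the total complex
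$$
\bA W=\Big[\, i_{\bar B}R_BW\longrightarrow \cdots \longrightarrow \bigoplus_{P \text{ maximal}} i_{\bar P}R_PW\longrightarrow W\,\Big],
$$
with $B$ minimal and $W$ in degree zero. (The precise definition is \ref{aubert}.) Our main result is the following:

\begin{thm}\label{intromain}
Let $k$ be a field of characteristic $p$, and let $W\in \Da(G)$.
\begin{itemize}
\item[(a)] There is a natural isomorphism $\bD W\simeq \bS(\bA W)[-z]$. In particular $\bD W\in \Da(G)$.
\item[(b)] The biduality map $W\to \bD\bD W$ is an isomorphism. The functor $\bA$ is an autoequivalence of $\Da(G)$ with quasi-inverse $\bS\bA\bS$.
\item[(c)] We have $\bD(i_{\bar P}\sigma)\simeq i_P(\bD_M\sigma)$ for all $P=MN$ and all $\sigma\in \Da(M)$.
\end{itemize}
\end{thm}

There is no restriction on $p$ or on $\mathbf{G}$. The theorem has the following two consequences.

\begin{thm}\label{introserre}
Let $W\in \Da(G)$. For every compact object $V\in D(G)$ there is a natural isomorphism of finite-dimensional spaces
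$$
\Ext^i_G(W,V)\simeq \Ext_G^{d+z-i}(V,\bA W)^*.
$$
Moreover $\Ext^i_G(W,\ind_U^G\tau)$ is finite-dimensional for every compact open subgroup $U$ and every finite-dimensional smooth $U$-representation $\tau$.
\end{thm}

The second consequence measures how far an admissible representation is from being projective. Let $\pd W$ be the supremum of the $i$ for which $\Ext^i_G(W,-)$ is nonzero on $\Mod_k(G)$.

\begin{thm}\label{intropd}
Every nonzero admissible representation $W$ satisfies $\pd W\geq \dim_{\Q_p}B+r+z$. If $G$ has no element of order $p$, then
$$
\dim_{\Q_p}B+r+z\;\leq\; \pd W\;\leq\; d+r+z .
$$
In that case the principal series attain the lower bound and the Steinberg representation attains the upper bound.
\end{thm}

We take the outline of the proof of \ref{intromain}(a) from Bernstein--Bezrukavnikov--Kazhdan \cite{BBK18}. They resolve $\Cc(G)$ by germs of functions along the boundary strata of a compactification, and they remove the error terms by summing a geometric series. In characteristic $p$ the space of smooth functions on $G$ must be replaced by a derived smooth induction, which has higher cohomology (cf.\ \cite{SS24}), and their description of the germs by specialization to the normal bundle does not apply as it stands. We do not describe the germs. We prove two vanishing statements about them (Propositions \ref{trivial} and \ref{generic}), and these suffice. Part (b) is formal over $\mathbb{C}$, but here it needs its own argument.

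Section \ref{prelim} collects what we need about parabolic induction. It is close to work of Heyer \cite{Hey23} and Hoff--Meier--Spie\ss\ \cite{HMS25}. In Section \ref{limits} we construct the boundary of $G$ from limits of conjugates of compact open subgroups, and in Section \ref{germs} we study the germs. Theorem \ref{intromain} is proved in Sections \ref{formula} and \ref{bidual}, and its consequences in Section \ref{appl}. We rely on Lazard's theory throughout, so we make no claims about local fields of characteristic $p$.

\section{Preliminary remarks on parabolic induction}\label{prelim}

For a $p$-adic Lie group $H$ we write $\Hom_H$ for morphisms in $D(H)$, and $\Hom_H^\bullet$ for the Hom-complex of two complexes. Groups act on induced representations by left translations. The smooth induction $\Ind$ preserves injectives, and $\ind$ denotes compact induction. An injective representation remains injective on every compact subgroup. We will use the following known facts.

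\begin{itemize}
\item[(F1)] Admissible representations form a Serre subcategory. If $W$ is admissible and $U$ is compact open, each $H^i(U,W)$ is finite-dimensional. (Iwasawa algebras are noetherian \cite{Laz65}.)
\item[(F2)] A compact $p$-adic Lie group $U$ of dimension $m$ without $p$-torsion has $p$-cohomological dimension $m$. If $U$ is also pro-$p$, then
$$
\Ext^i_U(Z,E)\simeq \Hom_k(H^{m-i}(U,Z),E)
$$
for $Z\in D^b(U)$ and any vector space $E$ with trivial action. Restriction on the left is dual to corestriction on the right. If $U$ is uniform, the ring $H^*(U,k)$ is generated by $H^1(U,k)$. See \cite{Laz65}, \cite{Ser65}, \cite{SW00}.
\item[(F3)] The functor $\bS$ preserves $\Da(G)$, and $\bS\bS\simeq \mathrm{id}$ there. See \cite{Koh17}, \cite{SS23}.
\item[(F4)] If $P=MN$ and $\sigma\in\Mod_k(M)$ is admissible, then $H^i(\bS\, i_P\sigma)\simeq i_P(\chi\otimes H^{i-\dim N}(\bS_M\sigma))$ for a character $\chi$ of $M$. See \cite[Sect.~4]{Koh17}.
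\end{itemize}

Concretely, $\bD W$ is the complex of smooth vectors in $\Hom^\bullet_{G\times 1}(W,I)$, where $I$ is an injective resolution of the $G\times G$-representation $\Cc(G)$. Inversion on $G$ exchanges the two factors in (\ref{defD}), so
\begin{equation}\label{sym}
\Hom_G(X,\bD W)\simeq \Hom_G(W,\bD X).
\end{equation}
Let $U$ be compact open and let $\tau\in \Mod_k(U)$ be finite-dimensional. Since $\Cc(G)$ is injective over $U\times 1$, Frobenius reciprocity gives
\begin{equation}\label{Dind}
\bD(\ind_U^G\tau)\simeq \ind_U^G\tau^*.
\end{equation}

\begin{defn}
Let $t$ be a central element of $H$. A representation is \emph{$t$-finite} if $t$ acts locally finitely. It is \emph{$t$-generic} if $q(t)$ acts bijectively for every nonzero polynomial $q$ over $k$. We use the same words for complexes whose cohomology has these properties.
\end{defn}

Admissible representations are $t$-finite. The $t$-generic ones are closed under kernels, cokernels, extensions and filtered colimits.

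\begin{lem}\label{orth}
If $\sigma\in D^-(H)$ is $t$-finite and $Z\in D^+(H)$ is $t$-generic, then $\RHom_H(\sigma,Z)=0$.
\end{lem}

\begin{proof}
By truncation we may assume $\sigma$ is a representation. It has a left resolution by direct sums of representations each of which is killed by some $q(t)$ with $q\neq 0$. As $Z$ is bounded below, we may assume $q(t)\sigma=0$. Then $q(t)$ acts on $\Ext^*_H(\sigma,Z)$ both as zero and bijectively.
\end{proof}

For the rest of this section we fix opposite parabolic subgroups $P=MN$ and $\bar P=M\bar N$, and put $n_P=\dim_{\Q_p}N$. We also fix an element $t$ of the split center of $M$ such that $t^jnt^{-j}\to 1$ for all $n\in N$ as $j\to\infty$.

The functions in $i_{\bar P}\sigma$ supported on $N\bar P$ form a $P$-subrepresentation $\Cc(N,\sigma)$. To treat the two functors together we let $H\in\{G,P\}$ and write $\iota_G\sigma=i_{\bar P}\sigma$ and $\iota_P\sigma=\Cc(N,\sigma)$. The functor $\iota_H$ is exact and commutes with direct sums. It therefore has a right adjoint $\rho^0_H$ which preserves injectives, and the derived functor $\rho_H$ is right adjoint to $\iota_H$ on derived categories. We put $R^0_P=\rho_G^0$ and $R_P=\rho_G$.

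For $V\in \Mod_k(P)$ consider the smooth $M$-representation
$$
J^0V=\varinjlim_{N'}V^{N'},
$$
where $N'$ runs over larger and larger compact open subgroups of $N$, and the transition maps are traces. The derived functor $J$ has cohomology $\varinjlim H^i(N',V)$, taken along corestrictions. This vanishes for $i>n_P$. One can compute $J$ on any bounded below complex whose terms are acyclic for all $N'$.

The representation $\Cc(N,\sigma)$ is acyclic for all $N'$, and summation over $N'\backslash N$ identifies $J\Cc(N,\sigma)$ with $\sigma$. Applying $J^0$ to the counit $\Cc(N,\rho_H^0V)\to V$ we get natural maps
$$
\varphi:\rho_H^0V\longrightarrow J^0V \quad (V\in \Mod_k(H)),\qquad \varphi:\rho_HV\longrightarrow JV \quad (V\in D^+(H)).
$$

Call a compact open subgroup $K\subset G$ \emph{good} if it has an Iwahori factorization $K=N_KM_K\bar N_K$ with $tN_Kt^{-1}\subset N_K$ and $t^{-1}\bar N_Kt\subset \bar N_K$. Good subgroups form a neighborhood basis at the identity \cite[Prop.~1.4.4]{Cas95}. For good $K$ and $j\in \Z$ we write
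$$
K_j=H\cap t^jKt^{-j}=N_jM_K\bar N_j ,
$$
so that $\bar N_j=1$ if $H=P$. The trace from $K_j\cap K_{j+1}$ to $K_j$ gives a map $V^{K_{j+1}}\to V^{K_j}$, $v\mapsto \sum_{n\in N_j/N_{j+1}}nv$. If we identify each $V^{K_j}$ with $V^{K_0}$ by means of $t^j$, all these maps become the Hecke operator
$$
Tv={\sum}_{n\in N_0/N_1}ntv .
$$

The first isomorphism in the next lemma is a case of \cite[Thm.~B]{HMS25}. We give a direct proof because we need the maps explicitly.

\begin{lem}\label{limcolim}
Let $K$ be good. There is an isomorphism $\varinjlim_T k[H/K_0]\simeq \iota_H(\ind_{M_K}^Mk)$. For $V\in \Mod_k(H)$, the map induced by $\varphi$ on $M_K$-invariants is the composite
$$
(\rho_H^0V)^{M_K}\simeq {\varprojlim}_T V^{K_0}\longrightarrow V^{K_0}\longrightarrow {\varinjlim}_T V^{K_0}\simeq (J^0V)^{M_K},
$$
and $t$ acts as $T$ at both ends. More generally, $(J^0V')^{M_K}\simeq\varinjlim_T(V'\cap V^{K_0})$ for any $P$-subrepresentation $V'\subset V$.
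\end{lem}

\begin{proof}
In this proof $\bar N$ stands for $\bar N\cap H$. We have $\iota_H(\ind_{M_K}^Mk)=\Cc(H/M_K\bar N)$. Let $e_j$ be the characteristic function of $K_j\bar N=N_jM_K\bar N$. It is fixed by $K_j$, and $e_j=\sum_{n\in N_j/N_{j+1}}ne_{j+1}$. So $gK_j\mapsto ge_j$ defines a map
$$
{\varinjlim}_{j\to\infty}\, k[H/K_j]\longrightarrow \Cc(H/M_K\bar N).
$$
Let $C\subset H$ be compact with $CK_0=C$, let $g,g'\in C$, and let $j\geq 0$. If the supports of $ge_j$ and $g'e_j$ meet, then $g'n'=gnm\bar n$ with $n,n'\in N_j$, $m\in M_K$ and $\bar n\in \bar N\cap C^{-1}C$. This compact set lies in $\bar N_j$ for large $j$, and then $gK_j=g'K_j$. Thus, for large $j$, distinct cosets in $C/K_j$ go to functions with disjoint supports. This proves injectivity, because the transition maps preserve the property of being supported in $C$. A function supported in the image of $C$ is constant on each of these supports when $j$ is large, by uniform continuity. This proves surjectivity.

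By adjunction $(\rho_H^0V)^{M_K}=\varprojlim_jV^{K_j}$. A vector $v$ corresponds to the sequence of images $v_j\in V$ of the functions $1_{N_j}\otimes v$. We have $(tv)_1=tv_0$, and hence $(tv)_0=Tv_0$. By definition $\varphi(v)$ is the class of $v_0$.

Finally $(J^0V')^{M_K}=\varinjlim_{j\to-\infty}V'^{N_jM_K}$. A vector fixed by $N_iM_K$ is fixed by $\bar N_j$ for some $j\leq i$. Its trace from $N_i$ to $N_j$ is then fixed by $K_j$. So the colimit equals $\varinjlim_{j\to -\infty}(V'\cap V^{K_j})$, on which $t$ visibly acts as $T$.
\end{proof}

\begin{prop}\label{phi}
\begin{itemize}
\item[(a)] For $V\in D^+(H)$ the cone of $\varphi:\rho_HV\to JV$ is $t$-generic.
\item[(b)] For $W\in \Da(G)$ the map $\varphi:R_PW\to JW$ is an isomorphism, and $R_PW\in \Da(M)$.
\item[(c)] Let $\sigma\in D^-(M)$ be $t$-finite. For $V\in D^+(G)$ the natural maps
$$
\Hom_G(i_{\bar P}\sigma,V)\longrightarrow \Hom_P(\Cc(N,\sigma),V)\longrightarrow \Hom_M(\sigma,JV)
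$$
are bijective. The second map is bijective for all $V\in D^+(P)$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Since $t$ is invertible we only need to consider polynomials $q$ with $q(0)\neq 0$. The operator $T$ is locally nilpotent on the kernel and cokernel of $k[H/K_0]\to\varinjlim_Tk[H/K_0]$, so $q(T)$ is bijective on them. If $I$ is injective, it follows that $q(T)$ is bijective on the kernel and cokernel of $\varprojlim_TI^{K_0}\to I^{K_0}$. The same is clearly true for $I^{K_0}\to\varinjlim_TI^{K_0}$, hence for the composite. Letting $K$ shrink, we see that $\varphi:\rho^0_HI\to J^0I$ has $t$-generic kernel and cokernel. Apply this to the terms of an injective resolution of $V$.

(b) By Lemma \ref{limcolim} and the Milnor sequence, $H^i(M_K,R_PW)=\varprojlim_TH^i(K,W)$. There is no $\varprojlim^1$ because the $H^i(K,W)$ are finite-dimensional. By Fitting's lemma this limit is finite-dimensional and maps isomorphically to $\varinjlim_TH^i(K,W)$. So, for an injective resolution $I$ of $W$, the map $(R_P^0I)^{M_K}\to (J^0I)^{M_K}$ is a quasi-isomorphism. The colimit over $K$ gives the first claim, and shows that $R_PW$ is bounded. Its lowest cohomology has finite-dimensional $M_K$-invariants for all good $K$, so it is admissible. Now truncate, use (F1), and repeat.

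(c) By adjunction, the composite and the second map are induced by $\varphi$ for $H=G$ and $H=P$ respectively. Use (a) and Lemma \ref{orth}.
\end{proof}

The groups $N_j$ are conjugate to each other and have finite-dimensional cohomology. Hence there is an $m$ such that restriction $H^i(N_j,k)\to H^i(N_{j+m},k)$ is zero for all $i>0$ and all $j$. By (F2) we get $Jk\simeq \omega^{-1}[-n_P]$ for a character $\omega$ of $M$. For $W\in \Da(G)$ we put
$$
L_PW=R_PW\otimes\omega[n_P].
$$
The following is the second adjointness of Heyer and Hoff--Meier--Spie\ss\ (see \cite{Hey23} and \cite[Thm.~C]{HMS25}), in the slightly stronger form that we need. The group $G'$ is any other connected reductive group over $\FF$, possibly trivial.

\begin{prop}\label{second}
Let $W\in \Da(G)$ and $X\in D^b(G')$. Let $Y\in D^+(P\times G')$, and suppose $N$ acts trivially on the cohomology of $Y$. Then the counit induces a bijection
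$$
\Hom_{P\times G'}(W\boxtimes X,Y)\longrightarrow \Hom_{P\times G'}(\Cc(N,R_PW)\boxtimes X,Y).
$$
If $Y$ is inflated from $D^+(M\times G')$, both sides are naturally isomorphic to $\Hom_{M\times G'}(L_PW\boxtimes X,Y)$.
\end{prop}

\begin{proof}
Put $P'=P\times G'$ and let $Z$ be the cone of $\Cc(N,R_PW)\boxtimes X\to W\boxtimes X$. By Proposition \ref{phi}(b), $Z$ is bounded and $JZ=0$. We must show that $\RHom_{P'}(Z,Y)=0$. By truncation we may assume that $Y$ is a representation of $P'/N$. Taking a coinduced resolution, we may then assume $Y=\Ind_N^{P'}E$ for a vector space $E$ with trivial action.

The $i$-th derived functor of $\Ind_N^{P'}$ at $E$ is
$$
{\varinjlim}_{U}\ {\prod}_{h\in U\backslash P'/N}H^i(h^{-1}(U\cap N)h,E),
$$
where $U$ runs over the compact open subgroups of $P'$. For $i>0$ and $U'\subset U$ small enough, the restriction $H^i(U\cap N,E)\to H^i(U'\cap N,E)$ is zero, and so are all of its conjugates. Thus the higher derived functors vanish at $E$, and $\RHom_{P'}(Z,Y)=\RHom_N(Z,E)$. By (F2) the inverse system $\Ext^i_{N_j}(Z,E)$, for $j\to-\infty$, is obtained by applying $\Hom_k(-,E)$ to a direct system with colimit $H^{n_P-i}(JZ)=0$. Its $\varprojlim$ and $\varprojlim^1$ therefore vanish, and $\RHom_N(Z,E)=0$.

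If $Y$ is inflated, then $JY\simeq Y\otimes Jk$. The last claim now follows from Proposition \ref{phi}(c) for $P\times G'\subset G\times G'$.
\end{proof}

In particular $\Hom_G(W,i_P\sigma)\simeq\Hom_M(L_PW,\sigma)$ for $W\in \Da(G)$ and $\sigma\in D^+(M)$.

\section{Limits of conjugates of compact open subgroups}\label{limits}

We locate an element $x$ near the boundary of $G$ by asking which unipotent elements lie close to $xUx^{-1}$ for small $U$. This is suggested by Caprace's Chabauty criterion in \cite[Sect.~7]{OS24}, and by the description of Chabauty limits of parahoric subgroups in \cite{GR06}.

Call a subset of $G$ \emph{smooth} if it is bi-invariant under some compact open subgroup. The smooth subsets form a Boolean algebra. Let $\XX$ be its Stone space, whose points are the ultrafilters of smooth subsets. This is a profinite set with a continuous action of $G\times G$. The ring $C^\infty(\XX)$ is spanned by the characteristic functions of smooth subsets.

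\begin{defn}
Let $P$ be any parabolic subgroup, with unipotent radical $N$. For a compact subset $C\subset N$ and a compact open subgroup $U\subset G$ put
$$
\Theta(C,U)=\{x\in G:\ C\subset xUx^{-1}\}.
$$
Let $\cF_P$ be the filter of smooth subsets generated by the sets $K\Theta(C,U)$, where $K$ is also a compact open subgroup. Let $\XX_P\subset \XX$ be the closed set of ultrafilters containing $\cF_P$.
\end{defn}

The filter $\cF_P$ is stable under $P\times G$. Left translation gives $g\XX_P=\XX_{gPg^{-1}}$. We have $\XX_G=\XX$, and $\XX_P\subset\XX_Q$ if $P\subset Q$.

\begin{prop}\label{point}
For each $\xi\in \XX$ there is a parabolic subgroup $P_\xi$ such that $\xi\in \XX_P$ if and only if $P\supset P_\xi$. We have $P_\xi=G$ if and only if $\xi$ contains a set which is relatively compact modulo the center.
\end{prop}

\begin{proof}
Extend $\xi$ to an ultrafilter on the set of all subsets of $G$. Limits and the words ``almost all'' refer to this ultrafilter. Let $S\subset B$ be a maximal split torus, with simple roots $\Delta$. By the Cartan decomposition we can write each $x\in G$ as $x=c_xs_xc'_x$, where $c_x,c_x'$ lie in a fixed compact set and $s_x\in S$ satisfies $|\alpha(s_x)|\geq 1$ for all $\alpha\in\Delta$. Let $c=\lim c_x$. Let $Q=M_QN_Q$ be the standard parabolic subgroup such that the simple roots of $M_Q$ are the $\alpha$ with $\lim|\alpha(s_x)|<\infty$. We put $P_\xi=cQc^{-1}$ and $N_\xi=cN_Qc^{-1}$. The last assertion is then clear.

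Suppose $P\supset P_\xi$, so that $N\subset N_\xi$. For compact $C\subset N$, the sets $s_x^{-1}c^{-1}Ccs_x$ converge to $1$. Hence, given $K$ and $U$, almost all $x$ satisfy $cs_xc'_x\in \Theta(C,U)$ and $c_x\in Kc$. Such an $x$ lies in $K\Theta(C,U)$. Thus $\xi\in\XX_P$.

For the converse we first observe the following.
$$
\text{\underline{Claim}: For every $K$ there is a $U$ such that $xUx^{-1}\subset KN_\xi K$ for almost all $x$.}
$$
Indeed, if $U$ is small then all the groups $c'_xUc_x'^{-1}$ lie in $O_1O_2N_Q$, for prescribed neighborhoods $O_1\subset\bar N_Q$ and $O_2\subset M_Q$ of the identity. For almost all $x$, the operators $\mathrm{Ad}(s_x)$ are uniformly bounded on the Lie algebras of $\bar N_Q$ and $M_Q$. So we can choose the $O_i$ such that $s_xO_1O_2s_x^{-1}\subset c^{-1}Kc$ for almost all $x$. Since $c_x\in Kc$ for almost all $x$, the claim follows.

Now let $\xi\in \XX_P$ and $n\in N$. With $K,U$ as in the claim, almost all $x$ lie in $K\Theta(\{n\},U)$, so $n\in KxUx^{-1}K\subset KN_\xi K$. As $K$ is arbitrary and $N_\xi$ is closed, $n\in N_\xi$. Thus $N\subset N_\xi$. Comparing roots with respect to a maximal split torus in $P\cap P_\xi$ gives $P\supset P_\xi$.
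\end{proof}

Let $Y$ be a smooth $G\times G$-representation with a compatible $C^\infty(\XX)$-module structure. We write
$$
Y_P=C^\infty(\XX_P)\otimes_{C^\infty(\XX)}Y .
$$
This is the $P\times G$-representation obtained from $Y$ by dividing out the $y$ with $1_\Omega y=0$ for some $\Omega\in \cF_P$. Let $Y_b\subset Y$ be the union of the $1_\Omega Y$ with $\Omega$ smooth and relatively compact modulo the center. For a standard parabolic subgroup $P$, let $c_P$ be the number of simple roots which are not roots of its Levi subgroup.

\begin{cor}\label{resolution}
The quotient maps $Y_Q\to Y_P$ for standard $P\subset Q$, taken with the usual signs, give an exact sequence
$$
0\to Y_b\to Y\to \bigoplus_{c_P=1}\Ind_{P\times G}^{G\times G}Y_P\to \bigoplus_{c_P=2}\Ind_{P\times G}^{G\times G}Y_P\to\cdots\to \Ind_{B\times G}^{G\times G}Y_B\to 0 .
$$
\end{cor}

\begin{proof}
Two conjugate parabolic subgroups containing $P_\xi$ are equal. So the continuous map $G\times^P\XX_P\to \XX$ is injective. Its source is compact, so it is a homeomorphism onto the closed set $G\XX_P$. We obtain an equivariant map $G\XX_P\to G/P$ with fiber $\XX_P$. Thus $C^\infty(G\XX_P)\otimes_{C^\infty(\XX)}Y$ is the space of sections of a smooth equivariant sheaf on $G/P$ with stalk $Y_P$. In other words, it is $\Ind_{P\times G}^{G\times G}Y_P$.

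Every $C^\infty(\XX)$-module is flat, so we may now assume $Y=C^\infty(\XX)$ and check exactness on the stalk at each $\xi$. Omitting the term $Y_b$, this stalk is the cochain complex of the cube of standard parabolic subgroups containing the standard conjugate of $P_\xi$. It is acyclic unless $P_\xi=G$, in which case it is $k$ in degree zero. By Proposition \ref{point} this agrees with the stalk of $Y_b$.
\end{proof}

\section{Germs of the derived smooth induction}\label{germs}

Fix an injective resolution $k\to \cJ^\bullet$ in $\Mod_k(G)$. Let $G\times G$ act on functions $f:G\to \cJ^i$ by
$$
((g,h)f)(x)=h\,f(g^{-1}xh),
$$
and let $\cY^i$ be the space of smooth vectors. This is the smooth induction of $\cJ^i$ from the diagonal. So $\cY=\cY^\bullet$ is a complex of injectives, and
\begin{equation}\label{kernelS}
\Hom_{G\times G}(V\boxtimes X,\cY)=\Hom_G(V\otimes X,k)=\Hom_G(X,\bS V).
\end{equation}
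Pointwise multiplication makes $\cY$ a complex of $C^\infty(\XX)$-modules. We have $\cY_P=\cY/\cZ_P$, where $\cZ_P$ consists of the functions vanishing on some member of $\cF_P$. For compact open subgroups $K,U$, evaluation at double coset representatives gives
\begin{equation}\label{mackey}
(\cY^i)^{K\times U}\simeq {\prod}_{x\in K\backslash G/U}(\cJ^i)^{x^{-1}Kx\cap U}.
\end{equation}
The cohomology of $\cY$ thus involves all the intersections $x^{-1}Kx\cap U$ at once. The point of the next proof is that one choice of $K$ works for all $x$.

\begin{prop}\label{trivial}
The group $N\times 1$ acts trivially on the cohomology of $\cY_P$.
\end{prop}

\begin{proof}
Embed $G$ as a closed subgroup of some $\mathrm{GL}_a(\Q_p)$, and let $\mathfrak{g}_0$ be the lattice of integral matrices in its Lie algebra. For large $m$ put $U_m=\exp(p^m\mathfrak{g}_0)$. Then $[U_m,U_m]\subset U_{m+1}$. The logarithm commutes with conjugation, so for every $x\in G$ we have
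$$
\Gamma_x:=x^{-1}U_mx\cap U_m=\exp\big(p^m(x^{-1}\mathfrak{g}_0x\cap \mathfrak{g}_0)\big).
$$
This group is uniform by \cite[Thm.~9.8]{DDMS99}, and $\Gamma_x^p=x^{-1}U_{m+1}x\cap U_{m+1}$.

Every class in $H^i(\cY_P)$ comes from a cocycle $f\in \cY^i$, since we can multiply a representative by $1_\Omega$ for suitable $\Omega\in\cF_P$. Choose $m$ such that $U_m\times U_m$ fixes $f$. Let $n\in N$ and put $K=U_{m+1}\cap nU_{m+1}n^{-1}$. The cocycle $(n,1)f-f$ is fixed by $K\times U_m$.

Let $x\in \Theta(\{n\},U_m)$, which means that $u=x^{-1}nx$ lies in $U_m$. Then
$$
((n,1)f)(x)=f(xu^{-1})=uf(x).
$$
Put $\Gamma'_x=x^{-1}Kx\cap U_m$. The classes of $f(x)$ and $uf(x)$ in $H^i(\Gamma_x',k)$ are the pullbacks of $[f(x)]\in H^i(\Gamma_x,k)$ along the two homomorphisms $\gamma\mapsto\gamma$ and $\gamma\mapsto u^{-1}\gamma u$ from $\Gamma'_x$ to $\Gamma_x$. For $\gamma\in \Gamma_x'$, the commutator $\gamma^{-1}u^{-1}\gamma u$ lies in $U_{m+1}$ because $\gamma,u\in U_m$. It lies in $x^{-1}U_{m+1}x$ by the choice of $K$. So the two homomorphisms agree modulo $\Gamma_x^p$. They induce the same map on $H^1$, and hence on $H^i$ by (F2).

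Thus $((n,1)f-f)(x)$ is a coboundary in $(\cJ^\bullet)^{\Gamma_x'}$ for all $x\in \Theta(\{n\},U_m)$. By (\ref{mackey}) there is an $f'\in(\cY^{i-1})^{K\times U_m}$ whose differential agrees with $(n,1)f-f$ on $K\Theta(\{n\},U_m)$. This set belongs to $\cF_P$.
\end{proof}

We now apply Section \ref{prelim} to the parabolic subgroup $P\times G\subset G\times G$, writing $t$ for $(t,1)$.

\begin{prop}\label{generic}
The complex $J\cZ_P\in D^+(M\times G)$ is $t$-generic.
\end{prop}

\begin{proof}
Let $K\subset G$ be good and let $K_j=t^jKt^{-j}=\bar N_jM_KN_j$. Since $M_KN_j$ normalizes $N_j$, we have
$$
K_j\Theta(N_j,U)=\bar N_j\Theta(N_j,U).
$$
As $j\to-\infty$ the groups $\bar N_j$ shrink to $1$ and the groups $N_j$ exhaust $N$. So these sets form a basis of $\cF_P$, and they are eventually stable under any given compact subgroup $N'\subset N$. Hence $\cZ_P^i$ is a filtered union of $N'$-direct summands of $\cY^i$, and in particular it is $N'$-acyclic. It therefore suffices to show that each $J^0\cZ^i_P$ is $t$-generic. By Lemma \ref{limcolim}, it is enough to show that $q(T)$ is bijective on $\cZ_P^i\cap(\cY^i)^{K\times U}$ whenever $q(0)\neq 0$.

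This space is the union, over $j\leq 0$ and compact open $U'$, of the spaces $\mathcal{V}$ of $K\times U$-invariant functions vanishing on $\Theta(N_j,U')$. For $f\in \mathcal{V}$ we have
$$
(T^mf)(x)={\sum}_{n\in N_0/N_m}f(t^{-m}n^{-1}x),
$$
and the term indexed by $n$ vanishes if $x^{-1}nN_{j+m}n^{-1}x\subset U'$. If $x\in \Theta(N_j,U')$, this holds for all $n$ and all $m\geq 0$. So $T$ preserves $\mathcal{V}$. For an arbitrary fixed $x$, it holds for all $n\in N_0$ once $m$ is large. So any series $\sum_m a_mT^mf$ is a finite sum at each point, and defines an element of $\mathcal{V}$. The power series expansion of $1/q$ gives the inverse of $q(T)$.
\end{proof}

A similar geometric series takes care of the center.

\begin{lem}\label{center}
For $W\in \Da(G)$ and $X\in D^b(G)$ there is a natural isomorphism
$$
\Hom_{G\times G}(W\boxtimes X,\cY_b)\simeq \Hom_G(X,\bD W[z]).
$$
\end{lem}

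\begin{proof}
Choose rational characters $\chi_1,\ldots,\chi_z$ of $G$ and elements $t_1,\ldots,t_z$ of the split center such that $\lambda_i=\mathrm{val}\circ\chi_i$ satisfies $\lambda_i(t_i)>0$ and $\lambda_i(t_j)=0$ for $i\neq j$. Let $\cY_{(j)}\subset \cY_b$ consist of the functions on whose support $\lambda_1,\ldots,\lambda_j$ are bounded. Then $\cY_{(0)}=\cY_b$, whereas $\cY_{(z)}=\Cc(G)\otimes \cJ^\bullet$ is a resolution of $\Cc(G)$.

Let $\cY_+$ (resp.\ $\cY_-$) be the subcomplex of $\cY_{(j-1)}$ where $\lambda_j$ is bounded below (resp.\ above) on the support. There is an exact sequence
$$
0\to \cY_{(j)}\to \cY_+\oplus \cY_-\to \cY_{(j-1)}\to 0 .
$$
Power series in $(t_j,1)^{\pm 1}$ act on $\cY_\pm$, so the middle term is $(t_j,1)$-generic. Since $W\boxtimes X$ is $(t_j,1)$-finite, Lemma \ref{orth} shows that $\cY_{(j-1)}\to\cY_{(j)}[1]$ induces an isomorphism on $\RHom_{G\times G}(W\boxtimes X,-)$. Compose these isomorphisms for $j=1,\ldots,z$.
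\end{proof}

\section{The duality formula}\label{formula}

For a standard parabolic subgroup $P$ and $V\in \Mod_k(G)$ we put
$$
E_PV=i_{\bar P}R_P^0V,\qquad E_P^\circ V=\Cc(N,R^0_PV)\subset E_PV .
$$
Let $P\subset Q$. By transitivity of induction, $E_PV=i_{\bar Q}\sigma$ for a representation $\sigma$ of $M_Q$. There is a unique map $\psi:\sigma\to R_Q^0V$ such that $i_{\bar Q}(\psi):E_PV\to E_QV$ commutes with the counits to $V$. By uniqueness these maps form a commutative cube, with $E_GV=V$.

The map $i_{\bar Q}(\psi)$ does not enlarge supports in $G/\bar Q$, and $N\bar Q=N_Q\bar Q$. So it restricts to a $P$-equivariant map $E_P^\circ V\to E_Q^\circ V$.

\begin{defn}\label{aubert}
Let $W\in D^+(G)$, and let $I$ be a bounded below injective resolution of $W$. We define $\bA W$ as the total complex of
$$
E_BI\longrightarrow\cdots\longrightarrow \bigoplus_{c_P=2}E_PI\longrightarrow\bigoplus_{c_P=1}E_PI\longrightarrow I,
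$$
where $E_PI$ is placed in column $-c_P$.
\end{defn}

There is a natural map $W\to \bA W$. Its cone is a successive extension of the complexes $i_{\bar P}R_PW[c_P]$ with $P\neq G$. By Proposition \ref{phi}(b), $\bA$ preserves $\Da(G)$.

\begin{thm}\label{main}
For $W\in \Da(G)$ there is a natural isomorphism $\bD W\simeq \bS(\bA W)[-z]$.
\end{thm}

\begin{proof}
We first choose compatible resolutions. The canonical embedding $V\to\Ind_1^HV$ is functorial in $V$, and compatible with restriction of functions to closed subgroups of $H$. Iterating it gives quasi-isomorphisms $\cY_P\to\tilde\cY_P$, where $\tilde \cY_P$ is a bounded below complex of injective $P\times G$-representations. The quotient maps $\cY_Q\to\cY_P$ extend to a commutative cube of $P\times G$-equivariant maps $\tilde\cY_Q\to\tilde\cY_P$.

Let $I$ be an injective resolution of $W$, and let $X$ be a bounded complex in $\Mod_k(G)$. For each standard $P$ we have maps of complexes
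$$
\Hom^\bullet_{G\times G}(E_PI\boxtimes X,\cY)\overset{a_P}{\longrightarrow}\Hom^\bullet_{P\times G}(E_P^\circ I\boxtimes X,\tilde\cY_P)\overset{b_P}{\longleftarrow}\Hom^\bullet_{P\times G}(I\boxtimes X,\tilde\cY_P).
$$
Here $a_P$ is restriction followed by $\cY\to\tilde\cY_P$, and $b_P$ comes from the counit. As $P$ varies, each of the three terms forms a commutative cube, and $a$ and $b$ are morphisms of cubes.
$$
\text{\underline{Claim}: Both $a_P$ and $b_P$ are quasi-isomorphisms.}
$$
For $b_P$ this follows from Propositions \ref{second} and \ref{trivial}. For $a_P$, note that $\sigma=R_PW\boxtimes X$ is bounded and $t$-finite. By Proposition \ref{phi}(c), the map induced by $a_P$ on cohomology is
$$
\Ext^*_{M\times G}(\sigma,J\cY)\longrightarrow \Ext^*_{M\times G}(\sigma,J\cY_P).
$$
It is bijective because $\RHom_{M\times G}(\sigma,J\cZ_P)=0$, by Proposition \ref{generic} and Lemma \ref{orth}. This proves the claim.

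The total complexes of the two outer cubes therefore have the same cohomology. The left one is $\Hom^\bullet_{G\times G}(\bA W\boxtimes X,\cY)$. By (\ref{kernelS}), its $H^0$ is $\Hom_G(X,\bS\bA W)$.

By Frobenius reciprocity, the right one is the Hom-complex from $I\boxtimes X$ to the total complex of the cube $\Ind_{P\times G}^{G\times G}\tilde\cY_P$. Induction from $P\times G$ is exact and preserves injectives. So Corollary \ref{resolution} shows that this total complex is an injective resolution of $\cY_b$. By Lemma \ref{center}, the $H^0$ of the right one is $\Hom_G(X,\bD W[z])$.

We have found a bijection $\Hom_G(X,\bS\bA W)\simeq \Hom_G(X,\bD W[z])$, natural in $W$ and in $X\in D^b(G)$. Since $\bS\bA W$ is bounded by (F3), the bijection is induced by a natural morphism $\bS\bA W\to \bD W[z]$. Taking for $X$ the shifts of $\ind_U^Gk$ and letting $U$ shrink, we see that this morphism is an isomorphism on cohomology.
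\end{proof}

\section{Biduality}\label{bidual}

By Theorem \ref{main} and (F3), the functor $\bD$ preserves $\Da(G)$. The same holds for all Levi subgroups.

\begin{prop}\label{commute}
Let $P=MN$ be a parabolic subgroup. For $\sigma\in \Da(M)$ and $W\in \Da(G)$ there are natural isomorphisms
$$
\bD(i_{\bar P}\sigma)\simeq i_P(\bD_M\sigma),\qquad R_P(\bD W)\simeq \bD_M(L_PW).
$$
\end{prop}

\begin{proof}
The representation $\Cc(G)$ is injective over every compact subgroup of $N\times 1$. Summation along the fibers of $N'\backslash G\to N\backslash G$ identifies $J\Cc(G)$ with
$$
\Cc(N\backslash G)\simeq \Ind_{M\times P}^{M\times G}\Cc(M).
$$
Proposition \ref{phi}(c), Frobenius reciprocity, and Proposition \ref{second} (applied in the second variable) give
$$
\Hom_{G\times G}(i_{\bar P}\sigma\boxtimes W,\Cc(G))\simeq \Hom_{M\times P}(\sigma\boxtimes W,\Cc(M))\simeq \Hom_{M\times M}(\sigma\boxtimes L_PW,\Cc(M)).
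$$
As functors of $W$, the outer terms are represented by $\bD(i_{\bar P}\sigma)$ and $i_P(\bD_M\sigma)$. As functors of $\sigma$, they are represented by $R_P(\bD W)$ and $\bD_M(L_PW)$. All four objects are bounded with admissible cohomology, so Yoneda's lemma applies.
\end{proof}

Let $\eta_W:W\to\bD\bD W$ correspond to the identity of $\bD W$ under (\ref{sym}). As for any self-adjoint contravariant functor,
\begin{equation}\label{triangle}
\bD(\eta_W)\circ\eta_{\bD W}=\mathrm{id}_{\bD W}.
\end{equation}

\begin{thm}\label{invol}
The map $\eta_W$ is an isomorphism for all $W\in \Da(G)$.
\end{thm}

\begin{proof}
By induction on the semisimple rank, we may assume the theorem for all proper Levi subgroups. Fix an open pro-$p$ subgroup $U$. The function $\delta(Y)=\sum_i\dim H^i(Y)^U$ on $\Da(G)$ is finite and additive on direct sums, and it vanishes only for $Y=0$. Levi subgroups have similar functions.

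\emph{Step 1: If $\bD W=0$ then $W=0$.} By Proposition \ref{commute}, $\bD_M(L_PW)=0$ for all $P$. By induction $R_PW=0$ for all $P\neq G$, and so $\bA W\simeq W$. Theorem \ref{main} gives $\bS W=0$, and $W=0$ by (F3).

By Step 1 it suffices to show that $\bD(\eta_W)$ is an isomorphism. By (\ref{triangle}), it suffices to show that $\eta_Y$ is an isomorphism for $Y=\bD W$. The same identity shows that $\eta_Y$ is split injective, so
$$
\bD\bD Y\simeq Y\oplus C,
$$
where $C$ is the cone of $\eta_Y$. Let $\cI\subset \Da(G)$ be the thick subcategory generated by the $i_P\sigma$ with $P\neq G$ and $\sigma$ admissible.

\emph{Step 2: There are no nonzero morphisms between $C$ and $\cI$, in either direction.} Let $P\neq G$. Multiplication of functions on $M$ by $\omega$ shows that $\bD_M(\sigma\otimes\omega)\simeq \bD_M(\sigma)\otimes\omega^{-1}$. Two applications of Proposition \ref{commute} now give
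$$
R_P\bD\bD Y\simeq \bD_M\big(\bD_M(R_PY\otimes\omega[n_P])\otimes\omega[n_P]\big)\simeq \bD_M\bD_MR_PY\simeq R_PY .
$$
Thus $R_PY\oplus R_PC\simeq R_PY$, and applying $\delta$ shows that $R_PC=0$. Then also $L_PC=0$. By adjunction and Proposition \ref{second}, $\Hom_G(i_{\bar P}\sigma,C)$ and $\Hom_G(C,i_P\sigma)$ vanish for all $\sigma\in \Da(M)$.

\emph{Step 3: $C=0$.} Consider the Verdier quotient $\mathcal{Q}=\Da(G)/\cI$. By (F4), $\bS$ preserves $\cI$, so it descends to $\mathcal{Q}$. The maps $V\to \bA V$ become isomorphisms in $\mathcal{Q}$. By Theorem \ref{main}, $\bD V\simeq (\bS V)[-z]$ in $\mathcal{Q}$ for every $V\in\Da(G)$. Hence $\bD\bD Y\simeq Y$ in $\mathcal{Q}$, by (F3).

So $Y\simeq Y\oplus C$ in $\mathcal{Q}$, and by iteration $C^{\oplus m}$ is a retract of $Y$ in $\mathcal{Q}$ for every $m$. By Step 2, morphisms into and out of $C^{\oplus m}$ are the same in $\mathcal{Q}$ as in $\Da(G)$. Thus $C^{\oplus m}$ is a retract of $Y$ in $\Da(G)$. This gives $m\,\delta(C)\leq\delta(Y)$ for all $m$, and so $C=0$.
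\end{proof}

By Theorem \ref{main} and (F3) we have $\bA W\simeq(\bS\bD W)[-z]$. So $\bA$ is an equivalence, with quasi-inverse $W\mapsto(\bD\bS W)[z]\simeq \bS\bA\bS W$. This completes the proof of Theorem \ref{intromain}.

\section{Serre duality and projective dimension}\label{appl}

\subsection{Serre duality}

Let $W\in \Da(G)$. Let $U$ be compact open and let $\tau\in\Mod_k(U)$ be finite-dimensional. By (\ref{sym}), (\ref{Dind}) and Theorem \ref{main},
\begin{equation}\label{extind}
\Ext^i_G(W,\ind_U^G\tau)\simeq \Ext_U^i(\tau^*,\bD W)\simeq \Ext^{i-z}_U(\bA W,\tau).
\end{equation}
The middle term is finite-dimensional by (F1). If $U$ is torsion-free and pro-$p$, then (F2) turns this into
\begin{equation}\label{serreind}
\Ext^i_G(W,\ind_U^G\tau)\simeq \Ext_U^{d+z-i}(\tau,\bA W)^*.
\end{equation}

\begin{proof}[Proof of Theorem \ref{introserre}]
The compact objects form the thick subcategory generated by $\ind_U^Gk$, for $U$ torsion-free and pro-$p$ \cite{Sch15}. So the finiteness statements follow from (\ref{extind}).

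To extend (\ref{serreind}) to all compact $V$ we use Poincar\'e duality for $f:*/G\to *$, as in \cite[Sects.~4.4, 5.3]{HM24}. A compact $V$ satisfies $V\simeq\bD\bD V$ and $\RHom_G(V,Y)\simeq f_!(\bD V\otimes Y)$ for all $Y\in D(G)$. Also $f^!k$ is the duality character of $G$ in degree $-d$, and this character is trivial for reductive groups (\cite{Koh17}, \cite{SS23}). Thus $\Hom_G(V,Y)^*\simeq\Hom_G(\bD V\otimes Y,k[d])$. With Theorem \ref{main} we get
$$
\Hom_G(W,V)\simeq \Hom_G(\bD V,\bD W)\simeq \Hom_G(\bD V\otimes \bA W,k[-z])\simeq \Hom_G(V,\bA W[d+z])^*.
$$
Now replace $V$ by $V[i]$.
\end{proof}

\begin{rem}
Let $U$ be torsion-free and pro-$p$. Schneider \cite{Sch15} identifies $D(G)$ with the derived category of the Hecke differential graded algebra $\mathcal{H}$ of $(G,U)$. The subcategory $\Da(G)$ corresponds to the modules with finite-dimensional total cohomology \cite[Sect.~4]{SS23}. If $\mathcal{M}$ corresponds to $W$, then $\Ext^*_{\mathcal{H}}(\mathcal{M},\mathcal{H})=H^*(U,\bD W)$. By Theorem \ref{intromain} this is finite-dimensional, and it is nonzero unless $\mathcal{M}=0$. This is a Gorenstein property of $\mathcal{H}$, to be compared with the theorem of Ollivier--Schneider \cite{OlS14} for the pro-$p$ Iwahori--Hecke algebra.
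\end{rem}

\subsection{Projective dimension}

For $Y\neq 0$ in $\Da(G)$, let $\inf Y$ be the least degree in which $Y$ has nonzero cohomology.

\begin{prop}\label{pdbound}
If $W$ is a nonzero admissible representation, then $\pd W\geq d+z-\inf\bA W$. Equality holds if $W$ is compact in $D(G)$.
\end{prop}

\begin{proof}
We have $\bA W\neq 0$ by Theorem \ref{intromain}(b). Let $U$ be torsion-free and pro-$p$. The least $j$ with $H^j(U,\bA W)\neq 0$ is $\inf \bA W$. By (\ref{serreind}), the largest $i$ with $\Ext_G^i(W,\ind_U^Gk)\neq 0$ is $d+z-\inf\bA W$.

If $W$ is compact, then $m=\pd W$ is finite. The functor $\Ext_G^m(W,-)$ is right exact and commutes with direct sums. Every smooth representation is a quotient of a sum of representations $\ind_U^Gk$ with varying $U$ as above, so this functor is nonzero on one of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intropd}]
By Proposition \ref{phi}(b), $R_PW[c_P]$ has cohomology in degrees at most $n_P-c_P$. We have $n_P-c_P\leq n_B-r$, since the unipotent radical of $B\cap M$ contains $r-c_P$ simple root groups. Thus $\inf\bA W\leq n_B-r$. As $d-n_B=\dim_{\Q_p} B$, the lower bound follows from Proposition \ref{pdbound}.

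Now assume $G$ has no element of order $p$, and put $\ell=r+z$. The cellular chains of the extended Bruhat--Tits building form a resolution of $k$ of length $\ell$. Its terms are finite sums of representations $\ind_K^G\epsilon$, with $K$ compact open and $\epsilon$ an orientation character. By (F2), each $\Mod_k(K)$ has global dimension $d$. Tensoring the resolution with $V$ shows that $\pd V\leq d+\ell$ for all $V\in\Mod_k(G)$.

By (\ref{Dind}), the functor $\bD$ turns this resolution into the complex of compactly supported cochains. By Borel--Serre \cite{BS76}, its cohomology is the Steinberg representation $\St$, placed in degree $\ell$. So $\bD k\simeq \St[-\ell]$, and $\bD\St\simeq k[-\ell]$ by biduality. Then (\ref{extind}) gives $\Ext_G^{d+\ell}(\St,\ind_U^Gk)\simeq H^d(U,k)\neq 0$ for $U$ open and pro-$p$.

Finally let $M$ be the Levi subgroup of $B$, and let $\sigma\neq 0$ be an admissible representation of $M$. Proposition \ref{phi}(c) gives $\Ext^i_G(i_{\bar B}\sigma,V)\simeq\Ext_M^i(\sigma,JV)$ for $V\in \Mod_k(G)$. The complex $JV$ lies in degrees $[0,n_B]$, and $\pd\sigma\leq\dim_{\Q_p} M+\ell$ by the upper bound applied to $M$. Hence $\pd i_{\bar B}\sigma\leq \dim_{\Q_p}B+\ell$.
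\end{proof}

\end{document}
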